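\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On Brouwer's Laplacian inequality in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brouwer's inequality, proved by Kothari and Tudose, bounds the sum of the $k$ largest Laplacian eigenvalues of a graph with $m$ edges by $m+\binom{k+1}{2}$. We extend it to simplicial complexes: if there are $m$ faces of dimension $r$ and $k=\binom tr$, the sum is at most $rm+\binom{t+1}{r+1}$. This holds for every $r$ and every $k$, is attained whenever $t$ is an integer, and implies the higher-dimensional Brouwer conjecture of Abebe and Pfeffer. It is also a robust form of the Kruskal--Katona theorem. For $r\ge2$, unlike for graphs, it remains true when the signs in the boundary matrix are chosen arbitrarily.
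\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be the set of $r$-dimensional faces of a finite simplicial complex, and let $m=|X|$. Let $B$ be the boundary matrix, with columns indexed by $X$ and rows by the faces of dimension $r-1$. The (up-)Laplacian is $L=BB^T$. We write $\lambda_1\ge\lambda_2\ge\ldots$ for its eigenvalues, followed by zeros. For $r=1$ this is the Laplacian of a graph, and a conjecture of Brouwer \cite{BH} was recently settled as follows.

\begin{theorem}[Kothari--Tudose \cite{KT}]\label{thm:KT}
Every graph with $m$ edges satisfies $\lambda_1+\ldots+\lambda_k\le m+\binom{k+1}{2}$ for all $k\ge1$.
\end{theorem}

Abebe and Pfeffer \cite{AP} asked what this inequality should become in higher dimensions. The following answer is proposed in \cite{Abe}.

\begin{conjecture}[Higher-dimensional Brouwer conjecture]\label{conj:AP}
For all $r\ge1$ and $k\ge1$,
$$\lambda_1+\ldots+\lambda_k\le rm+\binom{k+r}{r+1}.$$
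\end{conjecture}

Earlier work falls into two groups. In the first, the conjecture is verified in special cases, including shifted complexes, simplicial trees and $k\le2$ \cite{Abe}. The second consists of bounds of a different shape that hold for all complexes. Lew \cite{Lew} proved the bound $m+\binom{(r+1)k}{2}$, which implies Conjecture~\ref{conj:AP} when $r\ge2$ and $k$ is large, and conjectured the bound $m+\binom k2+rk$. The proof of Theorem~\ref{thm:KT} does not carry over. It uses the Grone--Merris--Bai theorem \cite{Bai}, whose higher-dimensional analog, the Duval--Reiner conjecture \cite{DR}, is false \cite{Hua,ZSF}.

Our starting point is that $\binom{k+1}{2}$ is the largest number of edges in a graph whose Laplacian has rank $k$. In dimension $r$, the complete complex on $t+1$ vertices has $\binom{t+1}{r+1}$ top faces and its Laplacian has rank $\binom tr$. This suggests that the correct remainder is the function in Lov\'asz's form of the Kruskal--Katona theorem \cite{Lov}.

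\begin{definition}[Kruskal--Katona Function]
For real $k\ge1$, write $k=\binom tr$ with $t\ge r$ real, and set $K(k)=\binom{t+1}{r+1}$.
\end{definition}

In this paper we prove that
$$\lambda_1+\ldots+\lambda_k\le rm+K(k)$$
for all $r$ and $k$. For fixed $r$ the remainder has order $k^{1+1/r}$, against $k^{r+1}$ in Conjecture~\ref{conj:AP}. The case $r=1$ is Theorem~\ref{thm:KT}, which we quote and do not reprove. For $r\ge2$ the proof is self-contained and never uses the signs of the entries of $B$. Lew's conjecture, which has a smaller coefficient of $m$ and a larger remainder, is not settled here.

\section{Preliminaries}
We work with a class of matrices that contains the Laplacian, the signless Laplacian and all magnetic Laplacians.

\begin{definition}[Incidence Matrix]
Let $X$ be a nonempty finite family of $(r+1)$-sets, called \emph{facets}. A \emph{ridge} is an $r$-subset $\tau$ of a facet, and its \emph{degree} $d_\tau$ is the number of facets containing it. An \emph{incidence matrix} of $X$ is a complex matrix $B$, with rows indexed by ridges and columns by facets, such that $|B_{\tau\sigma}|=1$ if $\tau\subset\sigma$ and $B_{\tau\sigma}=0$ otherwise. We call $X$ \emph{complete} if it consists of all $(r+1)$-subsets of some set.
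\end{definition}

\textbf{Notation:} Put $q=r+1$, $m=|X|$, $L=BB^*$ and $M=B^*B$. Both matrices have trace $qm$, and they have the same nonzero eigenvalues. We write $S_k=\lambda_1+\ldots+\lambda_k$ and $T_k=qm-S_k$. Logarithms are natural, $H$ denotes entropy, and $z_+=\max(z,0)$.

If $k=\binom{n-1}{r}$ with $n\ge q$, then $K(k)=\binom nq=kn/q$. Differentiating gives
\begin{equation}\label{eq:slope}
K'(k)=s(n):=\frac1q\Bigl(n+\frac1{h(n)}\Bigr)\le\frac nr,\qquad\text{where } h(n)=\sum_{i=1}^r\frac1{n-i}.
\end{equation}
Since $s$ is strictly increasing, $K$ is strictly convex.

As in \cite{KT}, we express $S_k$ through the orthogonal projection $P$ onto the span of the top $k$ eigenvectors of $L$, with $P=I$ if there are fewer than $k$ ridges. For a ridge $\tau$, put
$$p_\tau=P_{\tau\tau},\qquad a_\tau=(LP)_{\tau\tau}/d_\tau\in[0,1].$$
Then $\sum_\tau p_\tau\le k$, $T_k=\sum_\tau d_\tau(1-a_\tau)$, and
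\begin{equation}\label{eq:facetsum}
S_k-rm=\sum_{\sigma\in X}\Bigl(\sum_{\tau\subset\sigma}a_\tau-r\Bigr).
\end{equation}

\begin{lemma}[Two Moments at a Ridge]\label{lem:moments}
Every ridge satisfies
$$p_\tau\ge \frac{a_\tau^2d_\tau}{d_\tau+r}\qquad\text{and}\qquad d_\tau(a_\tau-p_\tau)^2\le rp_\tau(1-p_\tau).$$
\end{lemma}
\begin{proof}
Two ridges lie in at most one common facet, so $(L^2)_{\tau\tau}=d_\tau^2+rd_\tau$. Let $(u_i)$ be the orthonormal eigenbasis defining $P$, and choose $i$ with probability $|u_i(\tau)|^2$. Then $\lambda_i$ has mean $d_\tau$ and variance $rd_\tau$, the indicator of $i\le k$ has mean $p_\tau$, and their product has mean $a_\tau d_\tau$. Apply Cauchy--Schwarz to these two variables, and then to their centered versions.
\end{proof}

\section{Results and Proof Plan}

\begin{theorem}[Brouwer's Inequality in Higher Dimensions]\label{thm:main}
Let $r\ge2$ and let $B$ be any incidence matrix of $X$. For every integer $k\ge1$,
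$$\lambda_1+\ldots+\lambda_k\le rm+K(k).$$
Equality holds if and only if $X$ is complete on $t+1$ vertices and $\rank B=k=\binom tr$.
\end{theorem}

The boundary matrix of a complete complex gives equality for every integer $t\ge r$. Since $\binom{k+r-1}{r}\ge k$, we have $K(k)\le\binom{k+r}{r+1}$. Theorems~\ref{thm:KT} and~\ref{thm:main} therefore give the following.

\begin{corollary}
Conjecture~\ref{conj:AP} is true.
\end{corollary}

By the Eckart--Young theorem, $T_k$ is the squared Frobenius distance from $B$ to the matrices of rank at most $k$. So the inequality can be restated as follows.

\begin{corollary}[Robust Kruskal--Katona Theorem]
Let $r\ge2$ and $k\ge1$. For every incidence matrix $B$ and every matrix $B'$ of rank at most $k$,
$$\norm{B-B'}_F^2\ge m-K(k).$$
\end{corollary}

The case $B'=B$ says that $m\le K(\rank B)$. For boundary matrices this case follows from the work of Bj\"orner and Kalai \cite{BK}, and Keevash \cite{Kee} proved a Lov\'asz-type rank bound for the $0/1$ inclusion matrices of large families.

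\begin{remark}[Two limitations]
The coefficient $r$ cannot be lowered. The cone over the family of all $r$-subsets of an $N$-set has $m=\binom Nr$, and its Laplacian has eigenvalue $N+1$ with multiplicity $k=\binom{N-1}{r-1}$. Thus $S_k=rm+k$, while $K(k)=o(m)$ as $N\to\infty$.

Arbitrary signs cannot be allowed when $r=1$. If $C$ is a symmetric conference matrix of order $6$, the complete graph on six vertices has an incidence matrix with $L=5I+C$. Then $S_3=15+3\sqrt5>15+\binom42$.
\end{remark}

The combinatorial input is an entropy inequality. Let $\mu$ be a probability distribution on $X$, and write $\mu(U)=\sum_{\sigma\supseteq U}\mu(\sigma)$ for a set $U$ of vertices. Draw $\sigma$ from $\mu$ and then a uniformly random ridge $\tau\subset\sigma$. We call
$$\ell=\ell(\sigma,\tau)=\mu(\tau)/\mu(\sigma)\ge1$$
the \emph{effective degree}. It equals $d_\tau$ when $\mu$ is uniform.

\begin{lemma}[Entropy and Effective Degrees]\label{lem:entropy}
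Let $\cP$ be a set of facets, possibly empty, each of which has a ridge of degree one. Then
$$\E\log\binom{\ell+r}{q}+\E\left[\one_{\sigma\in\cP}\left(\frac1q+\log\Bigl(1-\frac1{\ell+r}\Bigr)\right)\right]\le H(\mu).$$
Moreover, if $m=\binom nq$ and all ridges have degree $n-r$, then $X$ is complete.
\end{lemma}

The proof exposes the vertices of a facet in random order, as in the entropy proof of Lov\'asz's theorem by Chao and Yu \cite{CY}. The set $\cP$ is needed only for $r=2$.

\smallskip\noindent\textbf{From entropy to Brouwer:} Fix $r\ge2$. We use induction on $k$, and assume from now on that
\begin{equation}\label{eq:assume}
S_k\ge rm+K(k).
\end{equation}
It suffices to show that \emph{$X$ is complete and $m=K(k)$}. Indeed, \eqref{eq:assume} is then an equality and $T_k=0$, while $\rank B<k$ would contradict the theorem for $k-1$. Put
$$n_2=4.37,\qquad n_3=5.2,\qquad n_r=2r-1\ \ (4\le r\le7),\qquad n_r=2r+2\ \ (r\ge8).$$
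We distinguish three ranges of $k$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
small & $k\le q$ & the trace of $M^2$\\\hline
intermediate & $q<k<\binom{n_r-1}{r}$ & Lemma~\ref{lem:entropy} and a resolvent bound\\\hline
large & $k\ge\binom{n_r-1}{r}$ & Lemma~\ref{lem:entropy} with weights from \eqref{eq:facetsum}\\\hline
\end{tabular}
\end{center}
The intermediate range is empty for $r=2,3$, because $\binom{3.37}{2}<4$ and $\binom{4.2}{3}<5$.

\section{All but dimension two}
This section covers every case except large $k$ with $r=2$, which needs finer estimates and is treated in the next one.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Let $v_1,\ldots,v_q$ be the vertices of $\sigma$ in uniformly random order. Fix $i$, a set $U$ of size $i-1$ and a vertex $v\notin U$. A facet containing $U$ but not $v$ has $q-i+1$ ridges containing $U$. Hence
\begin{equation}\label{eq:count}
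\sum_{\sigma\supseteq U+v}\bigl(\mu(\sigma-v)+(q-i)\mu(\sigma)\bigr)\le(q-i+1)\mu(U),
\end{equation}
because each facet containing $U$ is counted at most $q-i+1$ times on the left. Given $\{v_1,\ldots,v_{i-1}\}=U$, the probability that $v_i=v$ is $\pi_i=\mu(U+v)/((q-i+1)\mu(U))$. Dividing \eqref{eq:count} by $\mu(U+v)$ gives
$$\E\bigl[\ell(\sigma,\sigma-v_i)+q-i\bigm|v_1,\ldots,v_i\bigr]\le1/\pi_i.$$
The pair $(\sigma,\sigma-v_i)$ has the law of $(\sigma,\tau)$. By Jensen's inequality,
$$\E\log(\ell+q-i)\le H(v_i\mid v_1,\ldots,v_{i-1}).$$
The right hand sides sum to $H(\mu)+\log q!$, which proves the case $\cP=\emptyset$.

For general $\cP$ we improve the step $i=1$. A ridge of degree one in a facet avoiding $v$ is not of the form $\sigma-v$ with $v\in\sigma\in X$. So the same count gives
$$\sum_{\sigma\ni v}\bigl(\mu(\sigma-v)+(r-\one_{\sigma\in\cP})\mu(\sigma)\bigr)\le q-\Pr(\sigma\in\cP).$$
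Therefore $\E\log(\ell+r-\one_{\sigma\in\cP})\le H(v_1)-\Pr(\sigma\in\cP)/q$, which gives the inequality.

For the last assertion take $\mu$ uniform. Then $\pi_i\le1/(n-i+1)$ for all $i$, while $\pi_1\cdots\pi_q=1/(q!\,m)$. So $\pi_1=1/n$ identically, and $X$ has exactly $n$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for small $k$]
If $m\le k$, then $S_k-rm=m\le k\le K(k)$, and \eqref{eq:assume} forces $m=k=1$. Let $m=k+b$ with $b\ge1$. The matrix $M-qI$ has zero diagonal and entries of modulus at most one. Let $U$ be the sum of its top $k$ eigenvalues, so that $S_k-rm=k+U-rb$. The trace of its square gives $U^2/k+U^2/b\le m(m-1)$, that is,
$$U^2\le kb(k+b-1).$$
If $k\le r$, then $U\le rb$, strictly for $k=1$. This contradicts \eqref{eq:assume}, since $K(k)>k$ for $k>1$.

If $k=q$, then $K(k)=q+1$ and
$$(rb+1)^2-qb(b+r)=(b-1)\bigl((r^2-q)b-1\bigr)\ge0.$$
So \eqref{eq:assume} forces $b=1$ and $T_k=0$, and any two facets share a ridge. Such a family is either complete or has a ridge common to all facets. In the latter case every facet has a ridge of degree one, so $\rank B=m>k$, contradicting $T_k=0$.
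\end{proof}

For large $k$ we need a one-variable inequality. Given a real number $n\ge n_r$, put
$$\gamma=\sum_{i=0}^r\frac n{n-i},\qquad j(y)=-\sum_{i=1}^r\log\Bigl(1-\frac{iy}n\Bigr),\qquad \Psi(y)=\gamma(y-1)-q\log y+j(1).$$
Here $\Psi$ is defined for $y>0$, and it increases on $[1,\infty)$ because $\gamma\ge q$. The function $j$ is used on $[0,n/q]$, where it is convex and increasing. If $x=n/(\ell+r)$ with $\ell\ge1$, then
\begin{equation}\label{eq:binom}
\log\binom{\ell+r}{q}-\log\binom nq=-q\log x-j(x)+j(1).
\end{equation}
We also write $\varphi(y)=y-1-\log y\ge0$.

\begin{lemma}[A Tangent Inequality]\label{lem:tangent}
Let $n\ge n_r$ and $F=\Psi-j$. Then $F(1)=0$, and $F>0$ elsewhere on $(0,n/q]$. If $r=2$, then $F\ge\varphi$ on this interval. If $r\ge3$ and $0<y<n/q$, then
\begin{equation}\label{eq:endpoint}
\Psi(y)-j(n/q)+q(r-2)\log\frac n{qy}>0.
\end{equation}
\end{lemma}
\begin{proof}
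Differentiating gives
$$yF'(y)=(y-1)\beta(y),\qquad \beta(y)=q-\sum_{i=1}^r\frac{i^2y}{(n-i)(n-iy)},$$
and $\beta$ is decreasing. For $r=2$ we have $\beta(n/3)=3-\frac1{2(n-1)}-\frac4{n-2}>1$, so $F\ge\varphi$.

Let $r\ge3$. We have
$$\frac{d}{dn}(n\gamma)=\beta(1)=q-\sum_{i=1}^r\frac{i^2}{(n-i)^2}>0,$$
since the sum is less than $2.4$ for $r=3$ and at most $r-1+16/9$ for $r\ge4$. So $F$ decreases on $(0,1]$, then increases, and then possibly decreases. Its positivity thus reduces to that of
$$E_0(n):=F(n/q)=\gamma\Bigl(\frac nq-1\Bigr)-\log\binom nq.$$

Suppose $r\ge4$. Since $\frac d{dn}\log\binom nq=\gamma/n$, we have $E_0'(n)=\beta(1)(1/q-1/n)>0$, and it suffices to check $n=n_r$. For $r=4,5,6,7$, the term $\gamma(n/q-1)$ is at least $3.06,\ 4.48,\ 5.88,\ 7.28$ respectively. These numbers exceed $\log21,\ \log84,\ \log330,\ \log1287$. For $r\ge8$ we have $n_r=2q$, and
$$\gamma\ge2q\log\frac{2q+1}{q+1}\ge2q\log2-1>\log\Bigl(\frac5{16}4^q\Bigr)\ge\log\binom{2q}q.$$
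Inequality \eqref{eq:endpoint} now follows from $F(y)\ge0$, because on $(0,n/q]$
$$xj'(x)\le\sum_{i=1}^r\frac i{q-i}=q\sum_{i=2}^q\frac1i<q(r-2).$$

Suppose $r=3$. By \eqref{eq:binom} with $\ell=1$, the left side of \eqref{eq:endpoint} is $\gamma(y-1)-8\log(4y/n)-\log\binom n4$. At $y=n/4$ this is $E_0(n)$, and its minimum over $y>0$ is
$$E_1(n)=8-\gamma+8\log\frac{n\gamma}{32}-\log\binom n4.$$
At $n=5.2$ we have $\gamma=6.22673\ldots$ and $\binom n4=6.4064$, so $E_1(5.2)=0.010\ldots>0$. For $n\ge5.2$ we have $\gamma<8$, so $E_1'(n)=\beta(1)(8-\gamma)/(n\gamma)>0$. This proves both claims.
\end{proof}

\noindent\textbf{The weights:} Let $k$ be large and $r\ge2$. Put
$$w_\sigma=\Bigl(\sum_{\tau\subset\sigma}a_\tau-r\Bigr)_+\le\prod_{\tau\subset\sigma}a_\tau,\qquad W=\sum_\sigma w_\sigma.$$
By \eqref{eq:facetsum} and \eqref{eq:assume}, $W\ge K(k)$. So $W=\binom nq$ with $n\ge n_r$ and $k\le\binom{n-1}r$. We take $\mu=w/W$. To each pair $\tau\subset\sigma$ with $w_\sigma>0$ we attach
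$$a=a_\tau,\qquad x=\frac n{\ell+r}\in(0,n/q],\qquad A=\frac{a_\tau^2}{w_\sigma}\ge a.$$
For fixed $\tau$ with $\mu(\tau)>0$, the numbers $1/\ell(\sigma,\tau)$ sum to one. By concavity of $z/(1+rz)$, it follows that $\sum_{\sigma}1/(\ell+r)\le d_\tau/(d_\tau+r)$, with equality only if all facets containing $\tau$ have positive weight. Lemma~\ref{lem:moments} now gives
\begin{equation}\label{eq:budget}
\E[Ax]\le\frac n{qW}\sum_\tau\frac{a_\tau^2d_\tau}{d_\tau+r}\le k\Big/\binom{n-1}r\le1.
\end{equation}
Next, $H(\mu)=\log\binom nq-\E\log w_\sigma$. The bound $\E\log w_\sigma\le q\,\E\log a$ rearranges to
$$\E\log w_\sigma\ge-q\,\E\log A+q(r-2)\,\E\log(1/a).$$
Combining these with Lemma~\ref{lem:entropy} and \eqref{eq:binom}, we obtain
\begin{equation}\label{eq:master}
\E\left[-q\log(Ax)-j(x)+j(1)+q(r-2)\log\frac1a+\one_{\sigma\in\cP}\Bigl(\frac1q+\log\bigl(1-\tfrac xn\bigr)\Bigr)\right]\le0.
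\end{equation}

\begin{lemma}[The Equality Case]\label{lem:equality}
If $a=A=x=1$ on all pairs with $w_\sigma>0$, then $X$ is complete and $m=K(k)$.
\end{lemma}
\begin{proof}
Equality holds throughout \eqref{eq:budget}. In particular $W=K(k)$, so by \eqref{eq:assume} no term of \eqref{eq:facetsum} is negative. Every facet therefore has a ridge with $a_\tau>0$, and equality in the first step of \eqref{eq:budget} shows that the facet has positive weight. Hence $w_\sigma=a^2/A=1$ for all $\sigma$, so $m=W$ and $d_\tau=\ell=n-r$. Apply the last part of Lemma~\ref{lem:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for large $k$ and $r\ge3$]
Take $\cP=\emptyset$ and put
$$V=\Psi(Ax)-j(x)+q(r-2)\log(1/a).$$
By \eqref{eq:budget} and \eqref{eq:master}, $\E V\le0$. By Lemma~\ref{lem:equality}, it is enough to show that $V\ge0$, with equality only if $a=A=x=1$.

Suppose $A\ge1$. If $Ax>n/q$, then $V\ge F(n/q)>0$. Otherwise $V$ is the sum of the nonnegative terms $F(Ax)$, $j(Ax)-j(x)$ and $q(r-2)\log(1/a)$, and the claim follows.

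Suppose $A<1$, and put $y=Ax<x$. Since $a\le A$,
$$V\ge\Psi(y)-j(x)+q(r-2)\log(x/y).$$
For fixed $y$, the right side is concave in $x\in[y,n/q]$. It equals $F(y)\ge0$ at $x=y$, and it is positive at $x=n/q$ by \eqref{eq:endpoint}. Hence $V>0$.
\end{proof}

In the intermediate range the tangent inequality can fail. There we work at a facet instead of a ridge, using the geometric mean $G_\sigma=\prod_{\tau\subset\sigma}d_\tau^{1/q}$. The next lemma is a relative of the spectral radius bound of Bai and Lu \cite{BL}.

\begin{lemma}[Geometric Means of Degrees]\label{lem:gm}
If $m=\binom nq$ with $n\ge q$, then $\sum_\sigma G_\sigma\le(n-r)m$.
\end{lemma}
\begin{proof}
Take $\mu$ proportional to $G_\sigma$. The relative entropy of the law $\mu(\tau)/q$ of $\tau$ with respect to the distribution $d_\tau/(qm)$ is nonnegative, so
$$\E\log\mu(\tau)\ge\E\log d_\tau-\log m=\E\log G_\sigma-\log m.$$
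Thus $\E\log\ell\ge\log(\sum_\sigma G_\sigma/m)$. Since $\log\binom{\ell+r}q$ is convex and increasing in $\log\ell$, and $H(\mu)\le\log m$, Lemma~\ref{lem:entropy} gives $\E\log\ell\le\log(n-r)$.
\end{proof}

\begin{lemma}[A Resolvent Bound]\label{lem:resolvent}
Let $r\ge4$ and $m=\binom nq$, where $q+1\le n\le n_r$. Then
$$\binom{n-1}r\le k+\frac{T_k}{s(n)},$$
and equality is possible only if $X$ is complete.
\end{lemma}
\begin{proof}
Put $D=n-r\ge2$. Let $\eta=1$ if $D\le r-4$, and $\eta=\min(\frac{D+1}2,2)$ otherwise. Put $c=\eta+1$ and $\nu=n+c=D+\eta+q$. We first check that
\begin{equation}\label{eq:c}
\frac1c+\frac2n\le\frac1{s(n)}.
\end{equation}
By \eqref{eq:slope}, it suffices that $n\le(r-2)c$. For $\eta=1$ this is immediate. For $r\ge5$ it follows from $n_r\le3r-6$ when $\eta=2$, and from $(r-4)D+r\ge6$ when $\eta=\frac{D+1}2$. This leaves $r=4$, where $c=\frac{n-1}2$. There \eqref{eq:c} is equivalent to $h(n)\ge\frac{2(2n-1)}{n(n-3)}$, and indeed
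$$h(n)=\frac{2n-5}{n^2-5n+4}+\frac{2n-5}{n^2-5n+6}\ge\frac{2(2n-5)}{n^2-5n+5}\ge\frac{2(2n-1)}{n(n-3)}.$$

Now fix a facet $\sigma$ and put $Z=\sum_{\tau\subset\sigma}1/(d_\tau+\eta)$. For $f\in\mathbb C^X$ with $f_\sigma=1$,
$$\langle f,(M+c)f\rangle\ge c+\sum_{\tau\subset\sigma}\Bigl(|(Bf)_\tau|^2+c\sum_{\sigma'\supset\tau,\ \sigma'\ne\sigma}|f_{\sigma'}|^2\Bigr)\ge c(1+Z).$$
The last step is Cauchy--Schwarz applied to $1\le|(Bf)_\tau|+\sum_{\sigma'}|f_{\sigma'}|$. The minimum of the left side over such $f$ is $1/((M+c)^{-1})_{\sigma\sigma}$, so $(M(M+c)^{-1})_{\sigma\sigma}\ge Z/(1+Z)$. We claim that
\begin{equation}\label{eq:local}
\frac Z{1+Z}\ge\frac q\nu-\frac{q(G_\sigma-D)}{\nu^2},
\end{equation}
with equality only if all ridges of $\sigma$ have degree $D$.

Let $u(z)=1/(De^z+\eta)$ for $z\ge-\log D$. Then $Z/q$ is the average of $u$ over the points $\log(d_\tau/D)$, whose mean is $\bar z=\log(G_\sigma/D)$. The function $u$ is concave where $De^z\le\eta$ and strictly convex where $De^z\ge\eta$. If $\eta=1$, Jensen's inequality gives $Z/(1+Z)\ge q/(G_\sigma+\eta+q)$. The right side of \eqref{eq:local} is the tangent to this strictly convex function of $G_\sigma$ at $D$, and the claim follows.

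Let $\eta>1$. Then $u$ lies strictly above its tangent at $0$, except at $0$ itself. Since $D\ge\eta$, it suffices to check this at $z=-\log D$, where it reads
$$\frac{(D-1)(D+\eta)}{(1+\eta)D}-\log D>0.$$
With $\eta=\frac{D+1}2$, the left side vanishes at $D=1$ and has derivative $\frac{(D-1)^2(3-D)}{D^2(D+3)^2}$, so it is positive on $(1,3]$. With $\eta=2$ its derivative is $\frac{(D-1)(D-2)}{3D^2}$, so it stays positive for $D\ge3$. Replacing $u$ by its tangent on $z\le0$ therefore gives a convex minorant. If $\bar z\ge0$, the claim follows as before. If $\bar z=-\zeta<0$, we get $Z/q\ge(1+\kappa\zeta)/(D+\eta)$ with $\kappa=D/(D+\eta)$, and so
$$\frac Z{q(1+Z)}-\frac1\nu\ge\frac{D\zeta}{\nu(\nu+q\kappa\zeta)}\ge\frac D{\nu^2}\cdot\frac\zeta{1+\zeta/2}>\frac{D(1-e^{-\zeta})}{\nu^2}=\frac{D-G_\sigma}{\nu^2}.$$
The second step uses $2q\kappa\le\nu$, that is, $q(D-\eta)\le(D+\eta)^2$. This holds because $q<D+5$ and $(5-3\eta)D\le3/2$. The claim is proved.

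Summing \eqref{eq:local} over $\sigma$ and using Lemma~\ref{lem:gm} gives $\sum_i\lambda_i/(\lambda_i+c)\ge qm/(n+c)$. For $\lambda\ge0$ put
$$g(\lambda)=\frac{(n+c)^2}{n^2}\cdot\frac\lambda{\lambda+c}-\frac{c\lambda}{n^2}=1-\frac{c(n-\lambda)^2}{n^2(\lambda+c)}.$$
This function is concave, with $g(0)=0$ and $g'(0)=1/c+2/n$. By \eqref{eq:c}, $g(\lambda)\le\min(1,\lambda/s(n))$. Since $\sum_i\lambda_i=qm$,
$$k+\frac{T_k}{s(n)}\ge\sum_ig(\lambda_i)\ge\frac{qm}n=\binom{n-1}r.$$
In the case of equality all degrees equal $D$, and $X$ is complete by Lemma~\ref{lem:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for intermediate $k$]
Here $r\ge4$. Write $m=\binom nq$. Assumption \eqref{eq:assume} says that $0\le T_k\le m-K(k)$, so $n>q+1$. By strict convexity of $K$,
\begin{equation}\label{eq:convex}
T_k\le s(n)\Bigl(\binom{n-1}r-k\Bigr),\quad\text{strictly unless }m=K(k).
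\end{equation}
If $n\le n_r$, Lemma~\ref{lem:resolvent} shows that equality holds. So $m=K(k)$ and $X$ is complete.

It remains to rule out $n>n_r$, in which case $m>K(k)$. Apply Lemma~\ref{lem:entropy} with $\mu$ uniform and put $x=n/(d_\tau+r)$. By \eqref{eq:binom} and Lemma~\ref{lem:tangent}, $0\le\E F(x)\le\gamma(\E x-1)$. This means that $\sum_\tau d_\tau/(d_\tau+r)\ge\binom{n-1}r$. Using Lemma~\ref{lem:moments} and $a_\tau^2\ge1-2(1-a_\tau)$, we get
\begin{equation}\label{eq:tail}
T_k\ge\frac q2\Bigl(\binom{n-1}r-k\Bigr).
\end{equation}
This bound holds for every family with $n\ge n_r$, without \eqref{eq:assume}. If $n\le n_r+3$, then $s(n)\le n/r\le q/2$, and \eqref{eq:tail} contradicts \eqref{eq:convex}.

Finally, let $m>m_*:=\binom{n_r+3}q$. We have $T_k=\sum_\sigma\norm{(I-P)Be_\sigma}^2$. Let $X_*$ consist of the $m_*$ facets with the smallest terms, so that $T_k(X_*)\le m_*T_k/m<m_*$. On the other hand,
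$$k\Big/\binom{n_r+2}r<\prod_{i=0}^2\Bigl(1-\frac r{n_r+i}\Bigr)<\frac15\qquad\text{and}\qquad2q^2\ge5(n_r+3).$$
So \eqref{eq:tail} for $X_*$ gives $T_k(X_*)\ge\frac q2\cdot\frac45\cdot\frac{qm_*}{n_r+3}\ge m_*$, a contradiction.
\end{proof}

\section{Brouwer's inequality in dimension two}
In this section $r=2$ and $k\ge4$. We keep the weights $w$ and the quantities $n\ge4.37$, $\ell$, $a$, $x$ and $A$ defined before \eqref{eq:budget}.

\begin{remark}[Why dimension two is critical]
Pairs with $A<1$ were paid for by the term $q(r-2)\log(1/a)$ in \eqref{eq:master}, which now vanishes. We replace it by three smaller gains. The second inequality of Lemma~\ref{lem:moments} improves the lower bound on $p_\tau$ at such a pair. The other two ridges of the same facet have $A>1$ and contribute a surplus. When the ridge has degree one, we also put the facet in $\cP$.
\end{remark}

Extend $j$ to $(0,\infty)$ by keeping $j(y)/y$ constant for $y\ge n/3$. Then $j(y)/y$ is nondecreasing, and it is at most $3\log(9/2)/n<1.04$.

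\begin{lemma}\label{lem:psi}
For all $y>0$, we have $\Psi(y)\ge j(y)+\varphi(y)$ and $\Psi(y)\ge8/(3n)$.
\end{lemma}
\begin{proof}
For $y\le n/3$ the first bound is Lemma~\ref{lem:tangent}. For $y>n/3$, the derivative of $\Psi-j-\varphi$ is at least $\gamma-1-10.52/n$, which is positive since $\gamma\ge3+3/n$. For the second bound, note that $\gamma-3\le5/n$. Hence
$$\min\Psi=j(1)+3-\gamma+3\log\frac\gamma3\ge j(1)-\frac{(\gamma-3)^2}6\ge\frac3n+\frac5{2n^2}+\frac3{n^3}-\frac{25}{6n^2}\ge\frac8{3n}.$$
This proves the lemma.
\end{proof}

\begin{lemma}[Ridges of Degree One]\label{lem:free}
If $d_\tau=1$, then $a_\tau<0.785$.
\end{lemma}
\begin{proof}
By \eqref{eq:assume} and the induction hypothesis, $\lambda_k>0$. Let $Q$ be the orthogonal projection onto $B^*(\operatorname{Im}P)$, which is spanned by top $k$ eigenvectors of $M$. Then $BQB^*=LP$. So $a_\tau=Q_{\sigma\sigma}$, where $\sigma$ is the facet containing $\tau$. Assume $a_\tau>0$ and put $f=Qe_\sigma/\sqrt{a_\tau}$. This unit vector satisfies $\langle f,Mf\rangle\le M_{\sigma\sigma}/a_\tau=3/a_\tau$. The vectors of $\operatorname{Im}Q$ orthogonal to $f$ vanish at $\sigma$. By induction,
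$$2m+K(k)\le S_k\le\frac3{a_\tau}+S_{k-1}(X\setminus\{\sigma\})\le\frac3{a_\tau}+2(m-1)+K(k-1).$$
By convexity of $K$, we get $3/a_\tau\ge2+K(4)-K(3)=2\sqrt{33}/3$, so $a_\tau<0.785$.
\end{proof}

We now define a number $y\ge Ax$ for each pair $\tau\subset\sigma$ with $w_\sigma>0$. If $A\ge1$, put $y=Ax$. If $A<1$, let $c=\min(d_\tau/2,1)$, and define $\theta\in(0,1)$, $R$, $\rho$ and $y$ by
$$R=1+c\theta^2=\frac{1-\theta}A,\qquad \rho=\begin{cases}1+\dfrac{(2-\ell)_+^2}{6\ell-4}&\text{if }d_\tau\ge2,\\ 1&\text{if }d_\tau=1,\end{cases}\qquad y=R\rho Ax.$$

\begin{lemma}[An Improved Budget]\label{lem:budget}
We have $\E y\le1$.
\end{lemma}
\begin{proof}
Fix a ridge and write $d=d_\tau$, $p=p_\tau$. Set $R=\rho=1$ on pairs with $A\ge1$. As in \eqref{eq:budget}, it suffices to show that
$$p\ge\frac{Ra^2d}{d+2}\ \text{ on every pair},\qquad\text{and}\qquad\sum_{\sigma\supset\tau,\ w_\sigma>0}\frac\rho{\ell+2}\le\frac d{d+2}.$$
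For the first bound we may assume $A<1$. Write $p=(1-\theta')ad/(d+2)$. If $\theta'\le\theta$, the bound follows from $1-\theta=RA\ge Ra$. Otherwise it follows from the second inequality of Lemma~\ref{lem:moments}, which rearranges to $p\ge(1+d\theta'^2/2)\,a^2d/(d+2)$.

For the second bound we may assume that $d\ge2$ and that one facet has $1/\ell=1-b$ with $0\le b<1/2$. Its term is at most $1/(2+4b)$. The other facets have $\rho=1$, and by concavity they contribute at most $(d-1)b/(d-1+2b)$. The difference
$$\frac d{d+2}-\frac{(d-1)b}{d-1+2b}$$
equals $1/(2+4b)$ at $d=2$. It is nondecreasing for $d\ge2$, because its derivative in $d$ has the sign of $d(1-b)-1$.
\end{proof}

Let $\cP$ be the set of facets of positive weight that have a ridge with $d_\tau=1$ and $A<1$. Put
$$V=\gamma(y-1)-3\log(Ax)-j(x)+j(1),\qquad \Delta_\sigma=\sum_{\tau\subset\sigma}V+\one_{\sigma\in\cP}\Bigl(1+\sum_{\tau\subset\sigma}\log\bigl(1-\tfrac xn\bigr)\Bigr).$$
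By \eqref{eq:master} and Lemma~\ref{lem:budget}, $\E\Delta_\sigma\le0$.

\begin{lemma}[A Facet Inequality]\label{lem:facet}
Every facet of positive weight has $\Delta_\sigma\ge0$, with equality only if $a=A=x=1$ on its three ridges.
\end{lemma}
\begin{proof}
On a ridge with $A\ge1$, write $b=1/A$. Then $j(x)\le bj(y)$, so by Lemma~\ref{lem:psi}
\begin{equation}\label{eq:surplus}
V\ge\Psi(y)-bj(y)\ge\frac{8(1-b)}{3n}+b\varphi(y).
\end{equation}
If all three ridges have $A\ge1$, this gives $\Delta_\sigma\ge0$. Equality forces $A=x=1$ on each ridge. Then $w_\sigma\le\prod a_\tau=w_\sigma^{3/2}$, so $w_\sigma=a=1$.

Otherwise number the ridges so that $A_1<1$ and $b_3\le b_2$, where $b_i=1/A_i$. From $w_\sigma\le a_1a_2a_3$ we get $b_2\le A_1$ and $b_2b_3\le a_1^2$. Hence
\begin{equation}\label{eq:b}
b_3\le b_2\le A_1,\qquad b_3\le a_1.
\end{equation}
We show that $\Delta_\sigma>0$. From now on, symbols without a subscript refer to the first ridge. Since $y\ge(1-\theta)x$, Lemma~\ref{lem:psi} gives
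\begin{equation}\label{eq:light}
V=\Psi(y)+3\log(R\rho)-j(x)\ge\varphi(y)+3\log(R\rho)-\log\Pi(\theta),
\end{equation}
where
$$\Pi(\theta)=e^{j(x)-j((1-\theta)x)}=\Bigl(1+\frac\theta{\ell+1}\Bigr)\Bigl(1+\frac{2\theta}\ell\Bigr).$$

\emph{Case 1: the first ridge has degree at least two.} Here $R=1+\theta^2$ and $\sigma\notin\cP$. Put $\omega=\frac{16}{3(\ell+2)}$ and $\alpha=\omega(1-A)(1-\theta)$. By \eqref{eq:surplus} and \eqref{eq:b},
$$V_2+V_3\ge\frac{16(1-A)}{3n}=\frac{\omega(1-A)}x\ge\frac\alpha y.$$
We have $\varphi(y)+\alpha/y\ge\log(1+\alpha)$. This is clear for $y\le1$. For $y\ge1$ it follows from $\log(1+\alpha)\le\log y+(1+\alpha)/y-1$ and $2\log y\le y-1/y$. By \eqref{eq:light}, it therefore suffices to prove that $(1+\alpha)R^3\rho^3>\Pi(\theta)$.

Put $\xi=(2-\ell)_+$. Since $\alpha R=\omega\theta(1-\theta^2)$ and $\omega<3$,
$$(1+\alpha)R^3\ge1+3\theta^2+3\theta^4+\omega\theta(1-\theta^4)\ge1+\omega\theta+3\theta^2.$$
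Also $\rho^3\ge1+\frac38\xi^2$. On the other hand $\Pi(\theta)\le1+(\omega+\xi)\theta+\theta^2$, because
$$\frac1{\ell+1}+\frac2\ell-\omega=\frac{(2-\ell)(7\ell+6)}{3\ell(\ell+1)(\ell+2)}\le\xi.$$
Hence $(1+\alpha)R^3\rho^3-\Pi(\theta)\ge2\theta^2-\xi\theta+\frac38\xi^2>0$.

\emph{Case 2: the first ridge has degree one.} Here $\sigma\in\cP$, $\ell=\rho=1$, $x=n/3$ and $R=1+\theta^2/2$. For $i=2,3$ put $\varepsilon_i=1.04\,(4b_i/3-1)_+<1$. Since $-\log(1-x_i/n)\le j(x_i)/3$, Lemma~\ref{lem:psi} gives
$$V_i+\log(1-x_i/n)\ge\Psi(y_i)-\tfrac43b_i\,j(y_i)\ge\varphi(y_i)-\varepsilon_iy_i\ge\log(1-\varepsilon_i).$$
Consequently
$$\Delta_\sigma\ge V+\log\Bigl(\frac{2e}3(1-\varepsilon_2)(1-\varepsilon_3)\Bigr).$$

If $A\le3/4$, then $\varepsilon_2=\varepsilon_3=0$ by \eqref{eq:b}. Using $2e/3>1.8$ and $\theta^4\ge\theta^2/2-1/16$, we find
$$\frac{2e}3R^3-\Pi(\theta)\ge0.8-2.5\theta+1.7\theta^2+1.35\theta^4\ge0.71-2.5\theta+2.37\theta^2>0.$$
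So $\Delta_\sigma>0$ by \eqref{eq:light}.

If $A>3/4$, put $\delta=1-A\in(0,1/4)$. Since $y\ge Ax$, we have $V\ge\Psi(Ax)-j(x)\ge-\log\Pi(\delta)$. By \eqref{eq:b} and Lemma~\ref{lem:free}, $\varepsilon_2\le0.35(1-4\delta)$ and $\varepsilon_3\le0.05$. As $0.95\cdot2e/3>1.72$, it suffices that
$$1.72\,\bigl(1-0.35(1-4\delta)\bigr)>(1+\delta/2)(1+2\delta).$$
The left side is linear and the right side is convex. The inequality holds at $\delta=0$, where it reads $1.118>1$, and at $\delta=1/4$, where it reads $1.72>1.6875$. So it holds in between.
\end{proof}

Since $\E\Delta_\sigma\le0$, Lemma~\ref{lem:facet} gives $a=A=x=1$ on all pairs of positive weight. By Lemma~\ref{lem:equality}, $X$ is complete and $m=K(k)$. This finishes the proof of Theorem~\ref{thm:main}.

\section*{Statement of AI Use}
The proofs and the text of this paper were produced by an AI system. No software was used for the numerical constants, each of which is a direct evaluation of a formula given in the text.

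\end{document}
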